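\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\refstepcounter{para}{\bf\thepara}\ --- }

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\KK{\mathbb K}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cN{\mathcal N}\def\cA{\mathcal A}
\def\lu{\mathfrak u}\def\bB{\mathbf B}
\def\Ext{\operatorname{Ext}}\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}\def\ad{\operatorname{ad}}
\def\wt{\operatorname{wt}}\def\SI{\operatorname{SI}}

\begin{document}
\title{Multiplicative formulas along all restricted roots\\
in the cohomology of $G/P$ and in quiver representations}
\author{Claude}
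\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $P\subset Q$ be parabolic subgroups of a complex semisimple group $G$. Ressayre \cite{Re1} and Richmond \cite{Ri} proved that each structure constant of the Belkale--Kumar product $\odot_0$ on ${\rm H}^*(G/P,\ZZ)$ is a constant for $G/Q$ times a constant for $Q/P$. Iterating gives one factor for each simple restricted root. One of these factors is still a structure constant for the whole group $G$.

One can ask for a finer factorization, with one factor for each direction of restricted roots. Knutson and Purbhoo \cite{KP} stated such a formula for ${\rm GL}_n$, and report that Ressayre had conjectured that one exists. For $P=B$ it says that every nonzero constant equals one, which is a theorem of Francone and Ressayre \cite{FR}.

We establish a factorization of this kind for every $G$ and every $P$. The objects that multiply turn out to be polynomials, and the structure constants are their squared norms.

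\medskip
Let $L$ be the standard Levi subgroup of $P$. Consider all Levi subgroups $M\supset L$ of $G$, standard or not. The \emph{depth} of $M$ is its semisimple rank minus that of $L$. Let $\mathcal M$ be the set of those of depth one. They correspond to the lines spanned by restricted roots, and $P\cap M$ is a maximal parabolic subgroup of each of them.

Let $c$ be a structure constant of $({\rm H}^*(G/P,\ZZ),\odot_0)$. Intersecting the three inversion sets with the roots of $M$ gives a structure constant $c_M$ of $\odot_0$ on $M/(P\cap M)$. It also gives an explicit determinant $\theta_M$, which is a polynomial on a maximal unipotent subgroup $N$ of $L$, and a ratio $D_M$ of products of squared root lengths, which can be ignored in types $A,D,E$. Let $\|\cdot\|$ be the Euclidean norm on $\RR[N]$ for which the dual canonical basis is orthonormal. It depends only on $L$.

\begin{theo}\label{thi:norm}
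For every $G$, every $P$ and every structure constant $c$ of $\odot_0$,
\[
c=\Big(\prod_{M\in\mathcal M}D_M\Big)\,\Big\|\prod_{M\in\mathcal M}\theta_M\Big\|^2,
\qquad\text{while}\qquad c_M=D_M\|\theta_M\|^2 .
\]
\end{theo}

This reduces the numerical identity
\begin{equation}\label{eq:num}
c=\prod_{M\in\mathcal M}c_M
\end{equation}
to a question on the dual canonical basis of $L$. We obtain the following, whose case $P=B$ is the main theorem of \cite{FR}. Theorem~\ref{th:num} below is more general.

\begin{theo}\label{thi:num}
If all simple factors of $L$ have rank one, then \eqref{eq:num} holds for all structure constants.
\end{theo}

Factors of rank two cannot be allowed. In type $D_4$, with $L$ of type $A_2$, the two sides of \eqref{eq:num} can be $2$ and $1$ (Example~\ref{ex:D}). In type $A_8$, with $L$ of type $A_2^3$, they can be $6$ and $8$ (Example~\ref{ex:A}). In particular, the product formula of \cite{KP} does not hold as stated. Their puzzle rule is not in question.

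The constants equal to one are of special interest, since they parametrize the regular faces of the eigencone \cite{Re2}. For them we get a numerical statement without any hypothesis.

\begin{theo}\label{thi:one}
For every $G$ and $P$, we have $c=1$ if and only if $c_M=1$ for all $M$ of depth at most two. In types $A$, $B$, $C$ and $G_2$, it is enough to test depth one. In types $D$ and $E$ it is not.
\end{theo}

We do not decide whether depth one is enough for $F_4$.

\medskip
Now take a quiver without oriented cycle. Write $\alpha\circ\beta$ for the number of $\alpha$-dimensional subrepresentations of a general representation of dimension $\alpha+\beta$, or $0$ if this number is infinite. Ressayre \cite{Re1}, following Derksen and Weyman \cite{DW}, shows that $\alpha\circ(\beta+\gamma)=(\alpha\circ\beta)(\alpha\circ\gamma)$ when $\alpha$ is orthogonal to $\beta$ and $\gamma$ and $\beta\circ\gamma=1$. Theorem~\ref{th:quiver} gives the exact formula for any nonzero value of $\beta\circ\gamma$ and any number of vectors. It corrects the formula of \cite{KP}, and implies the following.

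\begin{theo}\label{thi:A}
In type $A$, we always have $c\le\prod_{M\in\mathcal M}c_M$.
\end{theo}

The determinant used here comes from \cite{BK}. Kostant's harmonic forms already express structure constants as sums of squares; see \cite[Theorem~43]{BK} and \cite{ST}. The weights in those sums are rational numbers that depend on the heights of roots in $G$, so they do not compare directly with the weights for $M$. In Section~\ref{sec:norm} we remove the weights by deforming to the quantum group and letting $q$ tend to $0$.

\section{The norm of a Levi-movable triple}\label{sec:norm}

\subsection{Definitions}

Fix $T\subset B\subset P$, with $T\subset L$. Let $\Phi$ be the root system, $W$ the Weyl group, and $\alpha_i$ ($i\in I$) the simple roots. Those of $L$ are indexed by $J\subset I$. Choose a $W$-invariant scalar product such that all $d_\beta=(\beta,\beta)/2$ are positive integers. For $w\in W$, set
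\[
\Phi(w)=\Phi^+\cap w\Phi^-,\qquad
w\cdot0=w\rho-\rho=-\sum_{\beta\in\Phi(w)}\beta,\qquad
d(w)=\prod_{\beta\in\Phi(w)}d_\beta .
\]
Let $W^P=\{w:\Phi(w)\cap\Phi_L=\emptyset\}$ and $o=P/P$. For $w\in W^P$, let $\Sigma_w$ be the closure of $wB^-w^{-1}o$. The classes $\sigma_w=[\Sigma_w]\in{\rm H}^{2\ell(w)}(G/P)$ form the Schubert basis. The dual of $\sigma_w$ is $\sigma_{w^\vee}$, where $w^\vee=w_{0,L}ww_0$.

Fix $u,v,w\in W^P$ and put $(w_1,w_2,w_3)=(u,v,w^\vee)$. The triple is \emph{Levi-movable} if $\ell(w)=\ell(u)+\ell(v)$ and the $l_i\Sigma_{w_i}$ meet transversally at $o$ for general $l_i\in L$. The structure constant $c$ of $\odot_0$ is then the coefficient of $\sigma_w$ in $\sigma_u\sigma_v$. Otherwise $c=0$.

Let $\lu$ be the nilradical of ${\rm Lie}(P)$ and $\lu^-$ its opposite. Let $f_\beta$ be Chevalley root vectors of weights $-\beta$, and put $e_w=\bigwedge_{\beta\in\Phi(w)}f_\beta\in\bigwedge\lu^-$. Let $N$ be the unipotent radical of $B^-\cap L$. Define
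\[
\theta(x)=\text{the coefficient of $e_w$ in }e_u\wedge xe_v\quad(x\in N),
\qquad D=\frac{d(u)d(v)}{d(w)} .
\]
We also view $\theta$ as a linear form on the enveloping algebra of ${\rm Lie}(N)$. It is supported in weight $-\nu$, where $\nu=u\cdot0+v\cdot0-w\cdot0$.

\begin{lemma}\label{lem:mov}
The triple is Levi-movable if and only if $\theta\neq0$.
\end{lemma}

\begin{proof}
The conormal space of $\Sigma_u$ at $o$ is the sum of the root spaces of $\Phi(u)$ in $\lu$, and likewise for $v$. Both are stable under $B^-\cap L$. That of $w_{0,L}\Sigma_{w^\vee}$ is the sum of the root spaces of $\lu$ outside $\Phi(w)$, and is stable under $B\cap L$. By the Bruhat decomposition of $L$, it suffices to translate the second space, by an element of the unipotent radical of $B\cap L$. Now apply the Chevalley involution.
\end{proof}

\subsection{A formula for $c$}

Let $\bB$ be the canonical basis of the enveloping algebra of ${\rm Lie}(N)$, and $\bB^*\subset\RR[N]$ the dual basis. The coordinates $\theta(b)$, $b\in\bB$, are integers.

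\begin{theo}\label{th:main}
We have $\displaystyle c=D\,\|\theta\|^2=D\sum_{b\in\bB}\theta(b)^2$.
\end{theo}

We will write $c$ in terms of the norm of a vector $z$ over $\QQ(q)$. After rescaling, certain coordinates of $z$ are Laurent polynomials that specialize to the $\theta(b)$ at $q=1$. They are invariant under $q\mapsto q^{-1}$ and regular at $q=0$. Hence they are constant.

\subsection{Proof of Theorem~\ref{th:main}}

\para {\it Notation.}
Let $\KK=\QQ(q)$, $A=\ZZ[q^{\pm1}]$ and $q_i=q^{d_{\alpha_i}}$. Let $U$ be the quantum group of $G$, with the conventions of \cite{Ka}. Its coproduct is
\[
\delta(E_i)=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad
\delta(F_i)=F_i\otimes1+K_i\otimes F_i .
\]
Let $\tau$ be the anti-involution fixing the $K_i$, with $\tau(F_i)=q_i^{-1}K_iE_i$ and $\tau(E_i)=q_i^{-1}K_i^{-1}F_i$. A \emph{form} on a module means a symmetric bilinear form with $(Xx,y)=(x,\tau(X)y)$. As $\tau$ respects $\delta$, a tensor product of forms is a form.

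Let $\cO$ be the category of weight modules whose weights lie in the root lattice, are bounded above and have finite multiplicities. It is closed under tensor products and under the duality $V\mapsto V^\vee$ defined by $\tau$. We use the following standard facts on Verma modules $\Delta(\mu)$; see \cite{Jo,AM}.
\begin{itemize}
\item[(O1)] $\Ext^*(\Delta(\mu),V)=0$ if $V$ has no weight $\ge\mu$. The space $\Ext^k(\Delta(\mu),\Delta(\mu')^\vee)$ is a line if $k=0$ and $\mu=\mu'$, and is zero otherwise.
\item[(O2)] If $\beta\in\Phi^+$ and $n=\langle\mu+\rho,\beta^\vee\rangle>0$, then $\Delta(\mu)$ has a singular vector of weight $\mu-n\beta$, unique up to a scalar.
\end{itemize}

Put $\Delta_y=\Delta(y\cdot0)\subset\Delta_e$. By the quantum Verma identities \cite[39.3.7]{Lu}, we can choose generators $m_y$ such that
\[
m_{s_iy}=F_i^{(n)}m_y\quad\text{whenever } n=\langle y\rho,\alpha_i^\vee\rangle>0 .
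\]
Let $S_y$ be the simple quotient of $\Delta_y$. Both carry a form with $(m_y,m_y)=1$. The trivial module $\KK$ has the BGG resolution $\cP$, in which $\cP_p=\bigoplus_{\ell(y)=p}\Delta_y$ and the differential is a signed sum of the inclusions given by Bruhat covers \cite{HK}. Finally, set
\[
h_y=\prod_{\beta\in\Phi(y^{-1})}\big(1-q^{2(\rho,\beta)}\big).
\]
With $n$ as above, $h_{s_iy}=(1-q_i^{2n})h_y$.

\para {\it Schubert classes in $\cO$.}
Let $R=\Ext^*_\cO(\KK,\KK)$. By (O1), it is computed by $\Hom(\cP,\cP^\vee)$. So it has a basis $\varepsilon_y\in R^{2\ell(y)}$, where $\varepsilon_y$ is given by the form on $\Delta_y$. Since $\KK$ is the unit object, the product of $R$ is also the tensor product, and $R$ is commutative.

If $V$ has a nondegenerate form and $a\in\Ext^p(\KK,V)$, put $n(a)=a^\vee\circ a\in R^{2p}$. Then $n(a\otimes a')=\pm n(a)n(a')$. If $a$ is represented by a cocycle $g:\cP_p\to V$, then
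\begin{equation}\label{eq:n}
n(a)=\pm\sum_{\ell(y)=p}\big(g(m_y),g(m_y)\big)\,\varepsilon_y .
\end{equation}
These signs depend only on the degrees. In particular $\varepsilon_y=\pm n(a_y)$, where $a_y$ is the class of the projection $\cP_{\ell(y)}\to S_y$.

At $q=1$ it is classical that $R$ is the cohomology of $G/B$. We need the position of the Schubert basis over $\KK$.

\begin{lemma}\label{lem:R}
There is an algebra isomorphism ${\rm H}^*(G/B,\KK)\to R$ sending $\sigma_y$ to $\pm d(y)\varepsilon_y/h_y$.
\end{lemma}

\begin{proof}
We prove the Chevalley formula in $R$. Up to sign, $a_{s_j}$ is the class of an extension $0\to S_{s_j}\to Z_j\to\KK\to0$, where $Z_j$ is a quotient of $\Delta_e$. Let $x\in W$. The cocycle $a_x$ lifts to $Z_j\otimes S_x$ by $m_x\mapsto m_e\otimes m_x$. If $y$ covers $x$, write $m_y=fm_x$ with $f\in U^-$. Then $a_{s_j}\otimes a_x$ is represented by the cocycle
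\[
m_y\longmapsto\pm g_j,\qquad g_j=f(m_e\otimes m_x)\in S_{s_j}\otimes S_x ,
\]
which vanishes on $m_y$ when $y$ does not cover $x$.

Let $\Pi$ be the Laurent polynomial in the $K_i$ that gives $(fm,fm)$ for a highest weight vector $m$ of norm one. We claim that
\begin{equation}\label{eq:der}
\frac{(g_j,g_j)}{h_{s_j}}=-\frac12\,K_j\frac{\partial\Pi}{\partial K_j}(x\cdot0).
\end{equation}
To see this, deform $\Delta_e$ over $\KK[t]/(t^2)$ so that $K_jm_e=(1+t)m_e$, the other $K_i$ still fixing $m_e$. In nonzero weights, the deformed form is $t$ times a form on the maximal submodule of $\Delta_e$. This submodule is generated by the singular vectors $F_im_e$, and their norms $(1-K_i^2)/(1-q_i^2)$ determine that form. It is therefore $-2/h_{s_j}$ times the pullback of the form of $S_{s_j}$. Now evaluate $\Pi$ using $m=m_e\otimes m_x$. Since $fm_x=0$ in $S_x$, we get \eqref{eq:der}.

Put $\zeta_y=\pm\varepsilon_y/h_y$, with suitable signs depending only on $\ell(y)$. By \eqref{eq:n} and \eqref{eq:der}, the coefficient of $\zeta_y$ in $\zeta_{s_j}\zeta_x$ is the coefficient of $\alpha_j$ in
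\[
\kappa(y,x)=-\frac{h_y}{2h_x}\sum_iK_i\frac{\partial\Pi}{\partial K_i}(x\cdot0)\,\alpha_i .
\]
Write $y=s_\beta x$ with $\beta>0$. We show in three steps that $\kappa(y,x)=\beta$.

(a) Suppose $\beta=\alpha_i$. Then $f=F_i^{(n)}$ and $\Pi=\prod_{k=1}^n(1-K_i^2q_i^{2-2k})/(1-q_i^{2k})$. At $K_i=q_i^{n-1}$ we find $-\frac12K_i\,\partial\Pi/\partial K_i=1/(1-q_i^{2n})$. So $\kappa(y,x)=\alpha_i$.

(b) In general, $\kappa(y,x)$ is proportional to $\beta$. Indeed, let $\xi$ be orthogonal to $\beta$ in the root lattice, and consider the curve of highest weights $K_i=q^{(\alpha_i,x\cdot0)}t^{(\alpha_i,\xi)}$. By (O2), for every $t\in q^\ZZ$ some element of $U^-$ of the weight of $f$ gives a singular vector. Hence there is a Laurent polynomial family $f(t)$ of such elements with $f(1)\ne0$, and we may assume $f(1)=f$. As $f(t)m$ lies in the radical of the form, $\Pi$ equals the norm of $(f-f(t))m$ along the curve. It vanishes to order two at $t=1$, which says that $(\kappa(y,x),\xi)=0$.

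(c) Choose $i$ with $s_iy<y$. By (a) we may assume $s_iy\neq x$. Then $s_ix<x$, and the Bruhat interval from $s_ix$ to $y$ has the two middle elements $x$ and $s_iy$. As the $\zeta_{s_j}$ commute,
\[
\kappa(s_iy,s_ix)\wedge\kappa(y,s_iy)+\kappa(x,s_ix)\wedge\kappa(y,x)=0 .
\]
By (a) and induction on $\ell(y)$, this gives $\kappa(y,x)\equiv s_i\beta\equiv\beta$ modulo $\alpha_i$. With (b), we obtain $\kappa(y,x)=\beta$.

Finally $\beta=d_\beta\beta^\vee$, and $d(y)=d_\beta d(x)$ by the exchange property. So the elements $d(y)\zeta_y$ satisfy the Chevalley formula. The lemma follows, since ${\rm H}^*(G/B,\KK)$ is generated in degree two.
\end{proof}

The proof also shows that the $\zeta_y$ multiply as the Schubert classes of the Langlands dual group $G^\vee$. Thus the coefficient of $\sigma_w$ in $\sigma_u\sigma_v$ for $G$ is $D$ times the same coefficient for $G^\vee$.

\para {\it The vector $z$.}
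By Lemma~\ref{lem:mov}, we may assume from now on that $\theta\neq0$. Then $p=\ell(w)$ equals $\ell(u)+\ell(v)$, and $\nu$ is a sum of simple roots of $L$.

The \emph{level} of a weight $-\sum n_i\alpha_i$ is $\sum_{i\notin J}n_i$. Let $k$ be the level of $w\cdot0$. Let $\cP'\subset\cP$ be the subcomplex formed by the $\Delta_y$ with $y\cdot0$ of level less than $k$. All weights of $V=S_u\otimes S_v$ have level at least $k$. By (O1), $a=a_u\otimes a_v$ therefore factors uniquely, in the derived category, through a morphism
\[
a':\cP/\cP'\longrightarrow V[p].
\]
Since $w\in W^P$, every $y$ covered by $w$ has $\Delta_y\subset\cP'$. So $m_w$ is a cycle in $\cP/\cP'$. Let $z\in V$ be the image of its class under $a'$. It is a singular vector of weight $w\cdot0$.

By (O1), $a'^\vee\circ a'$ is a combination of the forms on the Verma modules in $(\cP/\cP')_p$, and its coefficients are those of $n(a)$. Evaluating it on the class of $m_w$ shows that the coefficient of $\varepsilon_w$ in $\varepsilon_u\varepsilon_v$ is $\pm(z,z)$. Lemma~\ref{lem:R} now gives
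\begin{equation}\label{eq:cz}
c=\pm D\,h\,(z,z),\qquad\text{where } h=\frac{h_w}{h_uh_v}.
\end{equation}

Let $U_L$ be generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\in J$. For $X\in U_L^-$ of weight $-\nu$, define
\[
\theta_q(X)=h\,(z,\,m_u\otimes Xm_v).
\]
Recall that the bar involution fixes $E_i,F_i$ and inverts $q,K_i$.

\begin{lemma}\label{lem:bar}
If $X$ is bar-invariant, so is $\theta_q(X)$.
\end{lemma}

\begin{proof}
Twisting by the bar involution is an exact autoequivalence of $\cO$. The quasi-$R$-matrix $\Theta$ makes it monoidal \cite[Chapter~4]{Lu}. For our coproduct, $\Theta\in1+\sum_{\mu>0}U^+_\mu\otimes U^-_{-\mu}$. The semilinear involutions of $\cP$, $S_u$, $S_v$ that fix the $m_y$ commute with the differential and with the cocycles $a_u,a_v$. Hence $a$, $a'$ and $z$ are invariant under $x\otimes y\mapsto\Theta(\bar x\otimes\bar y)$.

Write $z=\varphi\otimes m_v+\cdots$, where the other terms have a second factor of lower weight. The shape of $\Theta$ gives $\bar\varphi=\varphi$. Let $\nu=\alpha_{i_1}+\dots+\alpha_{i_r}$. Then $E_{i_r}\cdots E_{i_1}\varphi=g\,m_u$, with $g\in\KK$ bar-invariant. Put $e=\sum_l(\alpha_{i_l},\,u\cdot0-\alpha_{i_{l+1}}-\dots-\alpha_{i_r})$. The formula for $\tau(F_i)$ gives
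\[
(z,\,F_{i_1}\cdots F_{i_r}m_u\otimes m_v)=q^{e-(\rho,\nu)}g .
\]
As $z$ is singular, $(z,F_ix\otimes y)=-(z,K_ix\otimes F_iy)$. So the left side also equals $(-1)^rq^e(z,\,m_u\otimes F_{i_r}\cdots F_{i_1}m_v)$. Thus $q^{(\rho,\nu)}(z,m_u\otimes Xm_v)$ is bar-invariant when $X$ is a monomial, and hence whenever $X$ is bar-invariant.

Finally, $\bar h_y=(-1)^{\ell(y)}q^{2(\rho,y\cdot0)}h_y$. Therefore $q^{-(\rho,\nu)}h$ is bar-invariant.
\end{proof}

\para {\it The quantum nilradical.}
Let $U_P$ be generated by $U_L$ and $U^-$, and let $\pi:U_P\to U_L$ be the Hopf algebra projection. Put
\[
\cN=\cN_J=\{x\in U_P:({\rm id}\otimes\pi)\delta(x)=x\otimes1\}.
\]
This is a subalgebra of $U^-$, stable under $\ad U_L$, and $U^-=\cN\otimes U_L^-$. Let $\cN_+$ be its augmentation ideal. Verma modules are free over $\cN$. So the $U_L$-module $\Tor^\cN(\KK,\KK)$ is computed both by $\cP/\cN_+\cP$ and by the bar complex with the adjoint action. The space $\Delta_y/\cN_+\Delta_y$ is concentrated in the level of $y\cdot0$. Hence, for $y\in W^P$, the vector $m_y$ defines a class $t_y\in\Tor^\cN_{\ell(y)}(\KK,\KK)$.

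For $y\in W^P$, let $S_y^0=U_Lm_y\subset S_y$. This is a finite dimensional simple $U_L$-module, and a quotient of $S_y$ over $U_P$. The class $a_y$ induces a $U_L$-linear map $\Tor^\cN_{\ell(y)}(\KK,\KK)\to S^0_y$ sending $t_y$ to $m_y$. Denote its transpose by
\[
S_y^0\to\Ext^{\ell(y)}_\cN(\KK,\KK),\qquad x\mapsto[x].
\]
It is $U_L$-linear when $U_L$ acts on duals through $\tau$.

Similarly, $a$ induces a map $\Tor^\cN_p(\KK,\KK)\to S_u^0\otimes S_v^0$. It sends $t_w$ to $z$, because $a$ factors through $a'$. Now $a=\pm(a_u\otimes{\rm id})\circ a_v$. By the definition of $\cN$, it acts on any $V'\otimes S_v^0$ through the first factor only. So over $\cN$ this composite is a Yoneda product, and
\begin{equation}\label{eq:yoneda}
(z,\,x\otimes y)=\pm\big\langle[x][y],\,t_w\big\rangle\qquad(x\in S^0_u,\ y\in S^0_v).
\end{equation}

\para {\it Integral structure.}
Define operators $e_i',e_i''$ on $U^-$ by $[E_i,y]=(K_ie_i''y-K_i^{-1}e_i'y)/(q_i-q_i^{-1})$. Lusztig's pairing on $U^-$ satisfies
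\[
\langle F_ix,y\rangle=\frac{\langle x,e_i'y\rangle}{1-q_i^2},\qquad
\langle xF_i,y\rangle=q^{(\alpha_i,\wt x)}\frac{\langle x,e_i''y\rangle}{1-q_i^2}.
\]
The algebra $\cN=\bigcap_{j\in J}\ker e_j''$ is the orthogonal of $\sum_{j\in J}U^-F_j$. We have $\ad(F_j)x=F_jx-q^{(\alpha_j,\wt x)}xF_j$ and $\ad(E_j)x=[E_j,x]K_j$. Identifying $U^-$ with $\Delta_e$ and substituting, we get
\begin{equation}\label{eq:adj}
\langle\ad(X)x,y\rangle=\langle x,\tau(X)y\rangle\qquad(X\in U_L,\ x\in\cN,\ y\in\Delta_e).
\end{equation}

Let $U_A^-$ be the $A$-form generated by divided powers, and put
\[
\cA_J=\{x\in\cN_J:\langle x,U_A^-\rangle\subset A\}.
\]
This is an $A$-algebra. By \eqref{eq:adj}, it is stable under the divided powers of $E_j$ and $F_j$ for $j\in J$. So is its bar complex.

Choose a convex order on $\Phi^+$ in which the roots of $L$ come last. The ordered monomials in the rescaled root vectors $(1-q^{2d_\beta})F_\beta$ form an $A$-basis of $\cA_\emptyset$; up to units, it is the dual PBW basis. Those involving no root of $L$ form a basis of $\cA_J$. Two rescaled root vectors $q$-commute, up to an $A$-combination of monomials in the roots strictly between them. For these facts, see \cite[Section~4]{Ki}.

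Thus the lexicographic filtration of $\cA_J$ has a quantum affine space over $A$ as associated graded algebra. The $\Tor$ of the latter is free, with one generator of degree $|S|$ and weight $-\sum_{\beta\in S}\beta$ for each subset $S\subset\Phi^+\setminus\Phi_L$. By \cite{Ko}, $\Phi(y)$ is the only subset of $\Phi^+$ with sum $-y\cdot0$. So the part of weight $y\cdot0$ of the bar complex of $\cA_J$ is homotopy equivalent to $A$, placed in degree $\ell(y)$, if $y\in W^P$. It is acyclic otherwise.

\begin{lemma}\label{lem:gen}
For $y\in W^P$, the $A$-module $\Tor^{\cA_J}(A,A)_{y\cdot0}$ is generated by $h_yt_y$.
\end{lemma}

\begin{proof}
The inclusion $\cA_J\subset\cA_\emptyset$ induces an isomorphism in weight $y\cdot0$, as one sees on the associated graded algebras. It preserves $t_y$. So the assertion does not depend on $J$, as long as $y\in W^P$.

We use induction on the length, the case $y=e$ being clear. Let $y=s_ix>x$ and $n=\langle x\rho,\alpha_i^\vee\rangle$. Write $T'=\Tor^{\cA_{\{i\}}}(A,A)$. By induction, $h_xt_x$ generates $T'_{x\cdot0}$. As $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, the module $T'_{s_i(x\cdot0)}$ is also free of rank one. Divided powers preserve $T'$, and $E_i^{(n-1)}F_i^{(n-1)}t_x=t_x$. So $T'_{s_i(x\cdot0)}$ is generated by $h_xF_i^{(n-1)}t_x$.

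Put $\tilde F=(1-q_i^2)F_i$. The algebra $\cA_\emptyset$ is free over $\cA_{\{i\}}$ on the powers of $\tilde F$. Consider the exact sequence of right $\cA_\emptyset$-modules
\[
0\to A[\tilde F]\xrightarrow{\ \tilde F\ }A[\tilde F]\to A\to0,
\qquad A[\tilde F]=A\otimes_{\cA_{\{i\}}}\cA_\emptyset .
\]
We have $T'_{y\cdot0}=0$ and $y\cdot0+\alpha_i=s_i(x\cdot0)$. So the connecting map is an isomorphism
\[
\partial:\Tor^{\cA_\emptyset}(A,A)_{y\cdot0}\longrightarrow T'_{s_i(x\cdot0)} .
\]
We compute it over $\KK$ with $\cP$. Modulo $(\cN_{\{i\}})_+\cP$, the boundary of $m_y$ is $\pm F_i^{(n)}m_x$. Hence $\partial t_y=F_i^{(n-1)}t_x/(1-q_i^{2n})$, up to a unit of $A$. So $\partial(h_yt_y)$ is a generator.
\end{proof}

We now regard $\bB$ also as the canonical basis of $U_L^-$.

\begin{lemma}\label{lem:int}
For $b\in\bB$ of weight $-\nu$, we have $\theta_q(b)\in A$. Its value at $q=1$ is $\pm\theta(b)$.
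\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gen}, $\eta_y=[m_y]/h_y$ generates the part of weight $y\cdot0$ of $\Ext_{\cA_J}(A,A)$. By \eqref{eq:yoneda},
\[
\theta_q(b)=\pm\big\langle\eta_u\cdot b\eta_v,\ h_wt_w\big\rangle\in A .
\]
At $q=1$, the algebra $\cA_J$ becomes the graded dual of the coalgebra $U_\ZZ(\lu^-)$. This is a polynomial ring over $\ZZ$, and its $\Ext$ algebra is $\bigwedge\lu^-_\ZZ$. By \eqref{eq:adj}, $F_j$ acts on it as the derivation $\ad f_{\alpha_j}$. In weight $y\cdot0$ the bar complex is homotopy equivalent to $A$, so generators specialize to generators. Thus $\eta_u$ and $\eta_v$ become $\pm e_u$ and $\pm e_v$, and $h_wt_w$ becomes, up to sign, the linear form giving the coefficient of $e_w$.
\end{proof}

\para {\it The limit $q\to0$.}
Let $\mathcal L$ be the crystal lattice of $S_u^0\otimes S_v^0$. The nonzero vectors $bm_u\otimes b'm_v$ form a basis of $\mathcal L$, which is orthonormal modulo $q$ \cite{Ka}. Hence a vector whose norm is regular at $q=0$ lies in $\mathcal L$.

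By \eqref{eq:cz}, $(hz,hz)=\pm hc/D$, and $h(0)=1$. So $hz\in\mathcal L$, and $c/D$ is the sum of the squares of the coordinates of $hz$ in $\mathcal L/q\mathcal L$. Since $z$ is singular, it is killed by the Kashiwara operators $\tilde e_j$. So only highest weight elements of the crystal occur. By the tensor product rule, they have the form $m_u\otimes bm_v$. Therefore all $\theta_q(b)$ are regular at $0$, and
\[
c/D=\sum_b\theta_q(b)^2\big|_{q=0}.
\]
By Lemmas~\ref{lem:bar} and~\ref{lem:int}, $\theta_q(b)$ is a bar-invariant Laurent polynomial. Being regular at $0$, it is constant. So it equals $\pm\theta(b)$, and Theorem~\ref{th:main} is proved. \qed

\section{Application to the Belkale--Kumar product}

\subsection{A multiplicative formula}

\para
Let $M\supset L$ be a Levi subgroup, with positive roots $\Phi_M\cap\Phi^+$. For $y\in W^P$, let $y_M\in W_M$ be defined by $\Phi(y_M)=\Phi(y)\cap\Phi_M$. This is the pattern map of \cite{BB}. We denote by $c_M,\theta_M,D_M,\nu_M$ the objects attached to $(u_M,v_M,w_M)$ on $M/(P\cap M)$. The group $N$ and the basis $\bB$ are the same for all $M$.

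\begin{proof}[Proof of Theorem~\ref{thi:norm}]
The sets $\Phi_M\setminus\Phi_L$, for $M\in\mathcal M$, partition $\Phi\setminus\Phi_L$. So $\bigwedge\lu^-=\bigotimes_M\bigwedge(\lu^-\cap{\rm Lie}(M))$ as $L$-modules, and $e_y=\pm\bigotimes_Me_{y_M}$. Hence
\begin{equation}\label{eq:prod}
\theta=\pm\prod_{M\in\mathcal M}\theta_M,\qquad D=\prod_{M\in\mathcal M}D_M,\qquad\nu=\sum_{M\in\mathcal M}\nu_M .
\end{equation}
Apply Theorem~\ref{th:main} to $G$ and to each $M$.
\end{proof}

In particular, $c\ne0$ if and only if $c_M\neq0$ for all $M\in\mathcal M$. In that case $c_M\neq0$ in every depth, and each $\nu_M$ is a sum of simple roots of $L$.

\para
Theorem~\ref{thi:num} is a special case of the following.

\begin{theo}\label{th:num}
Assume $c\neq0$, and view the support of $\nu$ as a subdiagram of the Dynkin diagram. Suppose that each of its connected components with at least two vertices meets the support of $\nu_M$ for only one $M\in\mathcal M$. Then $c=\prod_{M\in\mathcal M}c_M$.
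\end{theo}

\begin{proof}
The elements of $\bB^*$ whose weights are supported on this subdiagram are the tensor products of elements of the dual canonical bases of its components. For a component with one vertex, that basis consists of the powers of a coordinate. By hypothesis, multiplication therefore maps $\prod_M\bB^*_{\nu_M}$ injectively into $\bB^*_\nu$. So $\|\prod\theta_M\|=\prod\|\theta_M\|$.
\end{proof}

\begin{example}\label{ex:D}
Let $G$ be of type $D_4$, with central vertex $2$, and let $J=\{1,2\}$. Take $u=v=s_3s_4s_2$ and $w=us_3s_4s_1$. Then
\[
\Phi(u)=\{\alpha_3,\ \alpha_4,\ \alpha_2+\alpha_3+\alpha_4\},\qquad
\Phi(w)\setminus\Phi(u)=\{\alpha_2+\alpha_3,\ \alpha_2+\alpha_4,\ \alpha_1+\alpha_2+\alpha_3+\alpha_4\}.
\]
The set $\mathcal M$ has three elements. For each of them, $c_M=1$ is the coefficient of a line in the square of the hyperplane class of $\mathbb P^3$. The $\theta_M$ are $\pm x_2,\pm x_2,\pm x_1$, where $x_j$ is the coordinate of weight $\alpha_j$. The function $x_1x_2^2$ takes the value $1$ on both elements $f_{\alpha_1}f_{\alpha_2}^{(2)}$ and $f_{\alpha_2}^{(2)}f_{\alpha_1}$ of $\bB$ of its weight. So $c=2$. This agrees with the formula of \cite{Re1}, which identifies $c$ with the degree of the six-dimensional quadric.
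\end{example}

\begin{example}\label{ex:A}
Let $G/P$ be the variety of flags $V_3\subset V_6\subset\mathbb C^9$. In the notation of \cite{KP}, let $u$ and $v$ be the word $123123123$, and $w$ the word $321321321$. Each of the three $c_M$ is the Littlewood--Richardson coefficient $c_{(2,1),(2,1)}^{(3,2,1)}=2$. So the triple is Levi-movable. The formula of \cite{Re1,Ri}, applied to the projection onto the Grassmannian of $3$-planes, gives
\[
c=c_{(4,2),(4,2)}^{(6,4,2)}\cdot c_{(2,1),(2,1)}^{(3,2,1)}=3\cdot2=6\neq8 .
\]
\end{example}

\subsection{Structure constants equal to one}

\para
We need two geometric lemmas.

\begin{lemma}\label{lem:mono}
If $c\neq0$, then $1\le c_M\le c$ for every Levi subgroup $M\supset L$.
\end{lemma}

\begin{proof}
We have seen that $c_M\ge1$. Identify $M/(P\cap M)$ with $Mo$. The Schubert cell of the pattern of $w_i$ is $C_i=(M\cap w_iB^-w_i^{-1})o\subset\Sigma_{w_i}$. For general $g_i\in M$, the $g_iC_i$ meet in $c_M$ points.

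The corresponding incidence variety is irreducible and generically finite over $M^3$. So, after translating any one of these points to $o$, we have $g_i\Sigma_{w_i}=p_i\Sigma_{w_i}$ with $(p_i)$ general in $(P\cap M)^3$. As $L\subset P\cap M$, Levi-movability shows that the $p_i\Sigma_{w_i}$ are transverse at $o$ in $G/P$. Thus $\bigcap g_i\Sigma_{w_i}$ has at least $c_M$ transverse points. They persist when the $g_i$ are perturbed in $G$.
\end{proof}

Let $K$ be a maximal compact subgroup of $G$ adapted to $T$, and $K_L=K\cap L$. Call the triple \emph{regular} if there are strictly dominant real coweights $\xi_i$ and elements $k_i\in K_L$ such that $\sum_ik_iw_i\xi_i=0$.

\begin{lemma}\label{lem:reg}
Assume $\ell(w)=\ell(u)+\ell(v)$. Then $c=1$ if and only if the triple is regular. In that case the $k_i\Sigma_{w_i}$ are transverse at $o$.
\end{lemma}

\begin{proof}
We use the classical Morse functions on $G/P$, as in \cite{HR}. Identify $G/P$ with the $K$-orbit of a dominant coweight $\lambda$ whose centralizer is $L$. For $\xi$ strictly dominant, $o$ is a critical point of the function $(y\xi,\cdot)$. It is the unique maximum on $\Sigma_y$, and the Hessian is negative definite on $T_o\Sigma_y$.

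Suppose the triple is regular. The three functions $(k_iw_i\xi_i,\cdot)$ add up to zero. So the $k_i\Sigma_{w_i}$ meet only at $o$, and their tangent spaces meet only in $0$. By the assumption on lengths they are transverse, and $c=1$.

Suppose $c=1$. By Ressayre's theorem \cite{Re2}, the associated face of the eigencone contains strictly dominant points. This means that there are strictly dominant $\xi_i$ and $g_i\in K$ with $\sum g_i\xi_i=0$ and $\sum(w_i\xi_i,\lambda)=0$. The varieties $g_iw_i^{-1}\Sigma_{w_i}$ have a common point, which we may take to be $o$. The values of the functions $(g_i\xi_i,\cdot)$ at $o$ add up to zero, and so do their maxima on these varieties. Hence $o=g_iw_i^{-1}o$, that is, $g_iw_i^{-1}\in K_L$.
\end{proof}

\para {\it Proof of Theorem~\ref{thi:one}.}
If $c=1$, then all $c_M$ equal $1$ by Lemma~\ref{lem:mono}. Conversely, assume that $c_M=1$ for all $M$ of depth at most two. We may suppose that $G$ is simple.

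\smallskip
{\it The simply laced case.} Take all $d_\beta=1$. By Theorem~\ref{th:main}, $c_M=1$ if and only if $\pm\theta_M\in\bB^*$. So $\theta_M=\pm b_M$ with $b_M\in\bB^*$, for each $M\in\mathcal M$.

Two distinct $M',M''\in\mathcal M$ lie in a Levi subgroup $M$ of depth two. By \eqref{eq:prod} for $M$, the product of $b_{M'}b_{M''}$ with some further elements of $\bB^*$ lies in $\bB^*$. The structure constants of the quantum dual canonical basis lie in $\mathbb N[q^{\pm1}]$ \cite[14.4.13]{Lu}. So multiplying a product of basis elements by one more cannot decrease the sum of its coordinates. Hence $b_{M'}b_{M''}\in\bB^*$. By positivity again, the same holds in the quantum algebra, up to a power of $q$.

Hernandez and Leclerc \cite[Corollary~1.4]{HL} proved that in types $A,D,E$ a product of elements of the dual canonical basis lies in that basis, up to a power of $q$, if all pairwise products do. So $\pm\theta=\prod b_M\in\bB^*$, and $c=1$.

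\smallskip
{\it The other types.} We use folding and Langlands duality, in the spirit of \cite{BK2}. Up to isogeny, $G$ is the fixed subgroup of a diagram automorphism of order $r$ of a group $\hat G$ of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$. Every root of $\hat G$ restricts to a root of $G$. A long root has one preimage and a short root has $r$. Taking preimages of roots defines $\hat P$, $\hat L$ and $\hat M$. We have $W\subset\hat W$, and inversion sets in $\hat G$ are the preimages of those in $G$.

Let $M$ have depth at most two. Its triple is regular, by Lemma~\ref{lem:reg}. By \cite{KLM}, the condition $0\in K_L\eta_1+K_L\eta_2+K_L\eta_3$ on real coweights $\eta_i$ depends only on the reflection group $W_L$. So the triple is also regular for $M^\vee$, and its constant there is $1$. The remark after Lemma~\ref{lem:R} gives $D_M=1$. This means that the numbers of long roots, and of short roots, in $\Phi(u_M)$ and $\Phi(v_M)$ add up to those in $\Phi(w_M)$. So the lengths add up in $\hat M$ too.

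Since $K_L\subset K_{\hat L}$, the triple is regular for $\hat M$. By Lemma~\ref{lem:reg}, $c_{\hat M}=1$, and transversality at $o$ holds for some translates by elements of $L$.

Every Levi subgroup of $\hat G$ of depth at most two over $\hat L$ lies in such an $\hat M$. By Lemma~\ref{lem:mono} and the simply laced case, the constant $\hat c$ of $(u,v,w)$ for $\hat G$ is $1$.

Now choose general $l_i\in L$. The conormal spaces at $o$ split according to the $\hat M$, $M\in\mathcal M$. So the $l_i\hat\Sigma_{w_i}$ are transverse at $o$. As $\hat c=1$, the incidence variety maps properly and birationally onto the smooth variety of triples of Borel subgroups of $\hat G$. Its fibres are connected by Zariski's main theorem. Thus $\bigcap l_i\hat\Sigma_{w_i}=\{o\}$, and so $\bigcap l_i\Sigma_{w_i}=\{o\}$. The latter intersection is transverse, since $\theta\ne0$. Hence $c=1$.

\smallskip
{\it Depth one.} In type $A$ it suffices by Theorem~\ref{thi:A}, which is proved independently in Section~\ref{sec:quiver}. In type $C$, the group $\hat G$ has type $A$, so the argument above works with depth one throughout. In type $B$, the same argument gives $D=1$ and shows that the constants of depth one for $G^\vee$ equal $1$. Since $G^\vee$ has type $C$, its constant is $1$, and so $c=1$. For $G_2$, use Theorem~\ref{thi:num}. In types $D$ and $E$, place Example~\ref{ex:D} in a standard Levi subgroup of type $D_4$. \qed

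\section{Application to quiver representations}\label{sec:quiver}

\subsection{Definitions}

Fix a quiver without oriented cycle, with Euler form $\langle\cdot,\cdot\rangle$. Let $\SI(\beta)_\sigma$ be the space of semi-invariants of weight $\sigma$ on the representations of dimension $\beta$. If $\langle\alpha,\beta\rangle=0$, then $\alpha\circ\beta=\dim\SI(\beta)_{\langle\alpha,\cdot\rangle}$ by \cite{DSW}.

Suppose that the general representation of dimension $\beta$ is semistable for $\sigma=\langle\alpha,\cdot\rangle$. This holds if $\alpha\circ\beta\neq0$. Let $m_\alpha(\beta,\epsilon)$ be the number of its $\sigma$-stable Jordan--H\"older factors of dimension $\epsilon$. Derksen and Weyman \cite[Section~3]{DW} prove that $\SI(\beta)_\sigma\simeq\bigotimes_\epsilon S^{m_\alpha(\beta,\epsilon)}\SI(\epsilon)_\sigma$. Thus
\begin{equation}\label{eq:DW}
\alpha\circ\beta=\prod_\epsilon\binom{\alpha\circ\epsilon+m_\alpha(\beta,\epsilon)-1}{m_\alpha(\beta,\epsilon)} .
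\end{equation}

Let $\beta_1,\dots,\beta_s$ satisfy $\beta_i\circ\beta_j\ne0$ for $i<j$. Let $d(\beta_1,\dots,\beta_s)$ be the number of filtrations, with successive quotients of dimensions $\beta_1,\dots,\beta_s$, of a general representation of dimension $\sum\beta_i$. Ressayre's formula \cite{Re1} reads
\begin{equation}\label{eq:Re}
d(\beta_1,\dots,\beta_s)=\big(\beta_1\circ(\beta_2+\dots+\beta_s)\big)\;d(\beta_2,\dots,\beta_s).
\end{equation}

\subsection{A formula in terms of pairs}

These two results together express $d(\beta_1,\dots,\beta_s)$ through data attached to the pairs $(\beta_i,\beta_j)$ alone.

\begin{theo}\label{th:quiver}
Put $m_i(\epsilon)=\sum_{j>i}m_{\beta_i}(\beta_j,\epsilon)$. Then
\[
d(\beta_1,\dots,\beta_s)=\prod_i\prod_\epsilon\binom{\beta_i\circ\epsilon+m_i(\epsilon)-1}{m_i(\epsilon)}\ \le\ \prod_{i<j}\beta_i\circ\beta_j .
\]
The inequality is strict if and only if there are $i<j<k$ and $\epsilon$ such that $\beta_i\circ\epsilon>1$ and both $m_{\beta_i}(\beta_j,\epsilon)$ and $m_{\beta_i}(\beta_k,\epsilon)$ are nonzero.
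\end{theo}

\begin{proof}
By \eqref{eq:DW}, $\beta_i\circ\epsilon\ge1$ whenever $m_i(\epsilon)>0$, so the middle expression is nonzero. By induction on $s$, we thus have $d(\beta_2,\dots,\beta_s)\neq0$. The irreducible variety of filtered representations therefore dominates the representations of dimension $\beta_2+\dots+\beta_s$. So a general such representation has a filtration whose quotients are general of dimensions $\beta_2,\dots,\beta_s$. It is semistable for $\langle\beta_1,\cdot\rangle$, with $m_1(\epsilon)$ stable factors of dimension $\epsilon$. The equality follows from \eqref{eq:DW} and \eqref{eq:Re}.

For a nonzero vector space $E$, the multiplication $\bigotimes_jS^{n_j}E\to S^{\sum n_j}E$ is onto. It is injective exactly when $\dim E=1$ or at most one $n_j$ is nonzero. Applying \eqref{eq:DW} to each $\beta_i\circ\beta_j$ gives the remaining assertions.
\end{proof}

Let now $G/P$ be a variety of flags $V_1\subset\dots\subset V_s=\mathbb C^n$. Label a Schubert cell, relative to a complete flag $F_\bullet$, by a word in $1,\dots,s$: the dimension of $V_i\cap F_k$ is the number of letters $\le i$ among the first $k$. Take the star-shaped quiver with three arms oriented towards the centre, each having $n$ vertices including the centre. Given the three words of $w_1,w_2,w_3$, let $\beta_i$ assign to the $k$-th vertex of an arm the number of letters $i$ among the first $k$ letters of the corresponding word.

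\begin{coro}
If $c\neq0$, then $c$ is the product of binomial coefficients in Theorem~\ref{th:quiver}, and the $c_M$, $M\in\mathcal M$, are the $\beta_i\circ\beta_j$, $i<j$.
\end{coro}

\begin{proof}
This is the usual dictionary between Schubert calculus and this quiver \cite{DW}. A general representation of dimension $\sum\beta_i$ is a vector space with three general complete flags. Its filtrations of the given type are the points of the intersection of the three Schubert varieties, and these points lie in the open cells. For $\beta_i+\beta_j$, the same holds with all letters other than $i$ and $j$ deleted from the words. This deletion is the pattern map for the Levi subgroup joining the blocks $i$ and $j$.
\end{proof}

Theorem~\ref{thi:A} follows, and Theorem~\ref{th:quiver} says exactly when the formula of \cite{KP} holds.

\begin{thebibliography}{KLM}
\small
\bibitem[AM]{AM} H. H. Andersen, V. Mazorchuk, \emph{Category $\cO$ for quantum groups}, J. Eur. Math. Soc. 17 (2015).
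\bibitem[BK]{BK} P. Belkale, S. Kumar, \emph{Eigenvalue problem and a new product in cohomology of flag varieties}, Invent. Math. 166 (2006).
\bibitem[BK2]{BK2} P. Belkale, S. Kumar, \emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. 19 (2010).
\bibitem[BB]{BB} S. Billey, T. Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups 8 (2003).
\bibitem[DSW]{DSW} H. Derksen, A. Schofield, J. Weyman, \emph{On the number of subrepresentations of a general quiver representation}, J. London Math. Soc. 76 (2007).
\bibitem[DW]{DW} H. Derksen, J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).
\bibitem[FR]{FR} L. Francone, N. Ressayre, \emph{Intersection multiplicity one for the Belkale--Kumar product in $G/B$}, arXiv:2312.02574.
\bibitem[HK]{HK} I. Heckenberger, S. Kolb, \emph{On the Bernstein--Gelfand--Gelfand resolution for Kac--Moody algebras and quantized enveloping algebras}, Transform. Groups 12 (2007).
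\bibitem[HR]{HR} U. Helmke, J. Rosenthal, \emph{Eigenvalue inequalities and Schubert calculus}, Math. Nachr. 171 (1995).
\bibitem[HL]{HL} D. Hernandez, B. Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. 701 (2015); arXiv:1109.0862.
\bibitem[Jo]{Jo} A. Joseph, \emph{Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem[KLM]{KLM} M. Kapovich, B. Leeb, J. Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. 192 (2008).
\bibitem[Ka]{Ka} M. Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. 63 (1991).
\bibitem[Ki]{Ki} Y. Kimura, \emph{Quantum unipotent subgroup and dual canonical basis}, Kyoto J. Math. 52 (2012).
\bibitem[KP]{KP} A. Knutson, K. Purbhoo, \emph{Product and puzzle formulae for $GL_n$ Belkale--Kumar coefficients}, Electron. J. Combin. 18 (2011), P76; arXiv:1008.4979.
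\bibitem[Ko]{Ko} B. Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. 74 (1961).
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Re1]{Re1} N. Ressayre, \emph{Multiplicative formulas in cohomology of $G/P$ and in quiver representations}, arXiv:0812.2122.
\bibitem[Re2]{Re2} N. Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. 180 (2010).
\bibitem[Ri]{Ri} E. Richmond, \emph{A multiplicative formula for structure constants in the cohomology of flag varieties}, Michigan Math. J. 61 (2012).
\bibitem[ST]{ST} H. Spink, V. Tewari, \emph{A nonnegative formula for Schubert structure constants}, arXiv:2612.18835.
\end{thebibliography}

\end{document}
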